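\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\Est}{\mathsf{Estimate}}
\DeclareMathOperator*{\argmin}{argmin}

\title{Last-Iterate Convergence at the Optimal Rate for Stochastic Convex--Concave Minimax Problems in Finite Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

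\begin{document}
\maketitle

\begin{abstract}
We study last-iterate convergence for constrained convex--concave minimax problems and monotone variational inequalities in $\R^d$ under the bounded-variance stochastic oracle. An iterate is a point at which the oracle is queried; in a game, it is the action profile actually played. Averages of iterates converge at the rate $t^{-1/2}$, while the best published anytime rate for the iterates themselves is $t^{-1/4}$.

We show that in finite dimension the iterates can match the rate of the averages. We give an anytime method, with one oracle call per round, whose expected tangent residual and primal--dual gap are $\tO(d/\sqrt t)$ in every round $t$. The exponent $1/2$ is optimal. The gap bound also holds for nonsmooth objectives. The method is a nested cutting-plane scheme in which every accurate measurement is taken at a point that a coarser copy of the scheme has already made nearly stationary. Some power of the dimension is unavoidable: the average residual of any method is $\Omega(d^{1/4}/\sqrt T)$ in the worst case.
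\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{P}\tag{P}
\min_{x\in\mathcal X}\max_{y\in\mathcal Y}F(x,y),
\end{equation}
where $F$ is convex--concave, $\mathcal X\times\mathcal Y\subseteq\R^d$ is closed and convex, and gradients are observed with zero-mean noise of bounded variance. In round $t$ a method picks one point $u_t$ and receives one noisy gradient there.

Averaging the points of stochastic mirror-prox gives a gap of order $t^{-1/2}$, which cannot be improved \cite{JNT}. In learning in games, however, $u_t$ is played and its error is paid in round $t$. The basic question is therefore whether the queried points can converge as fast as their averages.

Earlier work is of two kinds. The first controls the iterates of a regularized or anchored recursion. Zheng, Li and So \cite{ZLS} and Ito et al.\ \cite{Ito} proved the rate $T^{-1/4}$ for a known horizon and $t^{-1/5}$ without one. Kim and Alacaoglu \cite{KA} raised the anytime rate to $t^{-1/4}$. The rate $t^{-1/2}$ is known when one random sample can be evaluated at two points and is Lipschitz in mean square \cite{KA,LK}, which is a stronger oracle. Whether even $T^{-1/3}$ is possible under the standard oracle is asked in \cite{ZLS}.

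The second kind uses recursive regularization to reach a residual of $\tO(T^{-1/2})$ at the end of a run of length $T$ \cite{CL,Ala,JLZ,LK}. This guarantee does not cover the points queried during the run. One can spend a random fraction $t^{-1/3}$ of the rounds on such runs and replay the latest output in the others, but this gives only $\tO(t^{-1/3})$ in expectation.

The obstacle is the cost of measurement. Estimating a gradient to accuracy $\eps$ takes about $\eps^{-2}$ rounds. To keep the total error near $\eps^{-1}$, these rounds must be spent at points whose residual is already close to $\eps$. We show that such points can always supply the information that a cutting-plane method needs. Our contributions are as follows; see also Table~\ref{tab}.

\begin{itemize}
\item For a known horizon, we give a deterministic method whose residuals sum to $\tO(d\sqrt T)$ with high probability (Theorem~\ref{thm:T}).
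\item We obtain an anytime method with expected residual and gap $\tO(d/\sqrt t)$ in every round, on bounded or unbounded domains. The rate $t^{-1/2}$ holds up to logarithms in $L^p$ for every $p<2$, and up to a factor $t^{o(1)}$ in root mean square (Theorem~\ref{thm:any}).
\item The Lipschitz constant of the gradient enters only through a logarithm. As a result, the same gap bound holds for nonsmooth problems (Theorem~\ref{thm:ns}).
\item The factor $d$ in the residual bound cannot be replaced by $d^{\alpha}$ with $\alpha<1/4$ (Theorem~\ref{thm:lb}).
\end{itemize}

These results determine the optimal exponent of $t$ in every fixed dimension. The method itself is recursive and uses the joint gradient, so it is neither single-loop nor uncoupled. We count oracle calls and do not analyze arithmetic cost.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Method & Measure & Rate & Holds at & Extra assumptions\\
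\midrule
\cite{ZLS,Ito} & gap & $\mathcal O(t^{-1/5})$ & every round & ---\\
\cite{KA} & gap, gradient mapping & $\mathcal O(t^{-1/4})$ & every round & ---\\
\cite{KA,LK} & residual & $\mathcal O(t^{-1/2})$ & every round & stronger oracle\\
\cite{CL,Ala,JLZ,LK} & residual & $\tO(T^{-1/2})$ & end of run & ---\\
\midrule
Theorem~\ref{thm:any} & gap, residual & $\tO(d\,t^{-1/2})$ & every round & known $D,M$\\
Theorem~\ref{thm:ns} & gap, nonsmooth $F$ & $\tO(d\,t^{-1/2})$ & every round & compact domain\\
\bottomrule
\end{tabular}
\caption{Guarantees in expectation. The earlier bounds do not depend on $d$. The quantities $D$ and $M$ are defined in Assumption~\ref{as:scale}.}\label{tab}
\end{table}

\paragraph{Notation.} Norms are Euclidean, $\Ball(c,R)$ is a closed ball, and $\mathcal N_\U(u)$ is the normal cone of $\U$ at $u$. The letter $C$ denotes an absolute constant that may change between occurrences, and $\tO$ hides logarithms. Centroids and volumes of convex sets are taken within their affine hulls.

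\paragraph{Organization.} Section~\ref{sec:pre} fixes the model and Section~\ref{sec:alg} describes the method. Section~\ref{sec:main} states the results, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:end} concludes. The appendices contain related work and three standard lemmas.

\section{Preliminaries}\label{sec:pre}

\subsection{Problem Setup}

For \eqref{P}, put $\U=\mathcal X\times\mathcal Y$ and $V=(\nabla_xF,-\nabla_yF)$. Saddle points are the points $u^\star\in\U$ with
\begin{equation}\label{VI}
\ip{V(u^\star)}{z-u^\star}\ge0\qquad\text{for all }z\in\U.
\end{equation}
We work with \eqref{VI} in general, which also covers monotone games with any number of players.

\begin{assumption}[Monotonicity and smoothness]\label{as:mono}
The set $\U\subseteq\R^d$ is closed and convex, and $V:\U\to\R^d$ is monotone and $L$-Lipschitz.
\end{assumption}

\begin{assumption}[Known scales]\label{as:scale}
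The method is given $u_0\in\U$ and $L,D,M>0$ such that \eqref{VI} has a solution in $\Ball(u_0,D)$, and $\|V\|\le M$ on $\Z:=\U\cap\Ball(u_0,2D)$.
\end{assumption}

\begin{assumption}[Bounded variance]\label{as:noise}
In round $t\ge1$ the method plays $u_t\in\U$ and observes $V(u_t)+\zeta_t$, where
\[
\E[\zeta_t\mid\mathcal F_t]=0,\qquad \E[\|\zeta_t\|^2\mid\mathcal F_t]\le\sigma^2\le M^2 .
\]
Here $\mathcal F_t$ contains the earlier observations and the random choices made by the method so far. There are no other oracle calls.
\end{assumption}

The choice $M=\sigma+\|V(u_0)\|+2LD$ is always valid. If $\U$ is compact, one may take $D=\operatorname{diam}\U$, and then $\Z=\U$.

\subsection{Stationarity Measure}

The \emph{tangent residual} is $r(u)=\operatorname{dist}(0,V(u)+\mathcal N_\U(u))$. It equals $\|V(u)\|$ when $\U=\R^d$. By the optimality condition for minimizing $\ip{V(u)}{\cdot}+\eps\|\cdot-u\|$ over $\U$,
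\begin{equation}\label{eq:res}
r(u)\le\eps\iff\ip{V(u)}{u-z}\le\eps\|u-z\|\quad\text{for all }z\in\U.
\end{equation}
For a compact set $\mathcal B\subseteq\U$, convex--concavity bounds the \emph{restricted primal--dual gap} at $u=(x,y)$:
\begin{equation}\label{eq:gap}
\mathcal G^R(u):=\max_{(x',y')\in\mathcal B}\{F(x,y')-F(x',y)\}\le\max_{z\in\mathcal B}\ip{V(u)}{u-z}\le r(u)\max_{z\in\mathcal B}\|u-z\|.
\end{equation}
We write $\mathcal G$ when $\mathcal B=\U$. In a monotone game with convex losses, the middle term with $\mathcal B=\U$ also bounds the total gain from unilateral deviations.

Our method plays only in $\Z$. Let $r_\Z$ be the residual defined with $\Z$ in place of $\U$. Then $r_\Z\le M$ and $r\le4r_\Z$ on $\Z$; the second bound is Lemma~\ref{lem:trunc}.

\section{A Nested Cutting-Plane Method}\label{sec:alg}

A cutting-plane method needs only $B=\tO(d)$ cuts, but it prescribes the point $w$ through which each cut must pass, and $r(w)$ may be large. We therefore do not measure $V$ at $w$. We add the penalty $2\Lambda\eps\|\cdot-w\|$ and solve the penalized problem to the coarser accuracy $\Lambda\eps$. The resulting point has residual $\mathcal O(\Lambda\eps)$, and the value of $V$ there gives a valid cut through $w$.

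The penalized problem has the same form as the original, so we solve it recursively. If $\mathrm{Cost}(\eps)$ is the sum of the residuals paid to reach accuracy $\eps$, then, up to logarithms,
\[
\mathrm{Cost}(\eps)\le B\Big(\mathrm{Cost}(\Lambda\eps)+\Lambda\eps\cdot\frac{M^2}{\eps^2}\Big).
\]
With $\Lambda=2B$ this gives $\mathrm{Cost}(\eps)=\tO(d^2M^2/\eps)$. Balancing against $T\eps$ gives $\eps=\tO(dM/\sqrt T)$.

We now make this precise. For a horizon $T\ge1$ and an exponent $p\in[1,2)$, set
\begin{gather*}
m=\big\lceil\log_2(2+200\sqrt T\,LD/M)\big\rceil,\qquad N=\big\lceil3d\ln(720m\sqrt T)\big\rceil,\qquad k=1+\lceil2\log_2T\rceil,\\
B=mN+1,\qquad\Lambda=(2B)^{1/(2-p)},\qquad R_i=2^{1-i}D,\\
\eps_j=145\,m\sqrt k\,\Lambda^{j+1}\frac M{\sqrt T},\qquad\beta_j=\frac{\eps_j}{2m},\qquad\delta_j=\frac{\beta_j}6,\qquad J=\min\{j\ge0:\eps_j\ge M\}.
\end{gather*}
These choices give
\begin{equation}\label{eq:par}
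\Lambda\ge4,\qquad\eps_0\ge M/\sqrt T,\qquad LR_m\le\eps_0/100.
\end{equation}
Let $H_R(x)=\|x\|^2/(2R)$ for $\|x\|\le R$ and $H_R(x)=\|x\|-R/2$ otherwise. This Huber function is convex, differentiable and $1$-Lipschitz. Below, $h$ is a known convex function on $\R^d$. Whenever a minimizer or subgradient is needed, we take the one of least norm.

\begin{algo}[Horizon $T$]\label{alg:T}
Run $\Solve_0(0)$ and play its output in all remaining rounds. The subroutines are as follows.

\medskip\noindent$\Est(u,\delta)$. Play $u$ in $k$ batches of $\lceil144M^2/\delta^2\rceil$ rounds each. For each batch mean, find the smallest ball centered there that contains more than $k/2$ of the means. Return the first mean whose ball is smallest.

\medskip\noindent$\Probe_j(h,w)$. Let $u=\Solve_{j+1}(h+2\eps_{j+1}\|\cdot-w\|)$. Return $\Est(u,\delta_j)$.

\medskip\noindent$\Solve_j(h)$.
\begin{enumerate}[nosep]
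\item If $j=J$, return a minimizer of $h$ over $\Z$.
\item Set $h_0=h$ and $c_0=u_0$. For $i=1,\dots,m$, with $R=R_{i-1}$:
\begin{enumerate}[nosep]
\item Set $h_i=h_{i-1}+\beta_jH_R(\cdot-c_{i-1})$ and $K_1=\Z\cap\Ball(c_{i-1},R)$.
\item For $n=1,\dots,N$, let $w_n$ be the centroid of $K_n$, and set
\[
a_n\in\Probe_j(h_i,w_n)+\partial h_i(w_n),\qquad K_{n+1}=\{x\in K_n:\ip{a_n}{x-w_n}\le0\}.
\]
\item Set $c_i=\argmin_{x\in K_1}\Phi(x)$, where $\Phi(x)=\max_{n\le N}\big\{\ip{a_n}{x-w_n}+\frac{\beta_j}{4R}\|x-w_n\|^2\big\}$.
\end{enumerate}
\item Let $v=\Probe_j(h_m,c_m)$. Return a minimizer over $\Z$ of $\ip v{x}+h_m(x)+\frac{\eps_j}4\|x-c_m\|$.
\end{enumerate}
\end{algo}

Only $\Est$ uses rounds. Lemma~\ref{lem:count} shows that $\Solve_0(0)$ ends before round $T$.

\begin{algo}[Anytime]\label{alg:any}
Play $u_0$ in round $1$. For $T=1,2,4,\dots$, treat the rounds $2T\le t<4T$ as follows. Draw $\kappa$ uniformly from $\{0,\dots,T-1\}$, and run Algorithm~\ref{alg:T} with horizon $T$ starting in round $2T+\kappa$. In the other rounds, play the last point of the run with horizon $T/2$, or $u_0$ if $T=1$.
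\end{algo}

\begin{remark}[Connection to earlier methods]
Step 2(b) is the center-of-gravity method \cite{Lev,New}. The loop over $i$ is a form of recursive regularization \cite{AZ,CL}, with Huber functions in place of quadratics. Obtaining a separating hyperplane from an inexact proximal point goes back to Solodov and Svaiter \cite{SS}. The new ingredient is the recursion in $\Probe$ toward \emph{coarser} accuracy. Its norm penalty both validates the cut and caps the residual at the measured point, and the number of cuts does not grow with the ratio $\Lambda$ between accuracies.
\end{remark}

\section{Main Results}\label{sec:main}

Write
\[
\ell_t=\ln(3+t+LD/M),\qquad\mathcal E_p(t)=\frac{M\,\ell_t^{3/2}\,(Cd\,\ell_t^2)^{1/(2-p)}}{\sqrt t}.
\]

\subsection{Horizon-Dependent Convergence}

\begin{theorem}\label{thm:T}
Let Assumptions~\ref{as:mono}--\ref{as:noise} hold, and let $T\ge1$ and $p\in[1,2)$. With probability at least $1-1/T$, the points played by Algorithm~\ref{alg:T} satisfy $\frac1T\sum_{t\le T}r(u_t)^p\le\mathcal E_p(T)^p$. For $p=1$ this reads
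\[
\sum_{t=1}^Tr(u_t)\le CMd\,\ell_T^{7/2}\sqrt T .
\]
\end{theorem}

\subsection{Anytime Last-Iterate Convergence}

\begin{theorem}\label{thm:any}
Let Assumptions~\ref{as:mono}--\ref{as:noise} hold. Algorithm~\ref{alg:any} has the following guarantees for every $t\ge1$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Fixed exponent.} If all runs use the same $p\in[1,2)$, then $(\E\,r(u_t)^p)^{1/p}\le\mathcal E_p(t)$. In particular, for $p=1$ and, in problem \eqref{P}, any compact $\mathcal B\subseteq\Z$,
\[
\E\,r(u_t)\le\frac{CMd\,\ell_t^{7/2}}{\sqrt t},\qquad\E\,\mathcal G^R(u_t)\le\frac{CDMd\,\ell_t^{7/2}}{\sqrt t}.
\]
\item \textbf{Root mean square.} If the run with horizon $T\ge2$ uses $p=2-\min\{1,\sqrt{\ln(2B)/\ln T}\}$, and the first run uses $p=1$, then
\[
\big(\E\,r(u_t)^2\big)^{1/2}\le\frac{CM\ell_t^{3/2}}{\sqrt t}\exp\Big(2\sqrt{\ln t\cdot\ln(Cd\,\ell_t^2)}\Big).
\]
\end{enumerate}
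\end{theorem}

For fixed $L,D,M$, the bound in (ii) is $t^{-1/2+o(1)}$ whenever $d=t^{o(1)}$. The expectations include the random starting times. The theorem does not assert that every round of a single trajectory is accurate.

The next result removes smoothness.

\begin{theorem}[Nonsmooth problems]\label{thm:ns}
Let $F$ be convex--concave on a compact convex set $\U=\mathcal X\times\mathcal Y$ of diameter at most $D$ that contains a known ball $\Ball(u_0,D_0)$. Let $V$ be a Borel selection of $\partial_xF\times\partial_y(-F)$ with $\|V\|\le M$, and let Assumption~\ref{as:noise} hold. Then there is an anytime method with
\[
\E\,\mathcal G(u_t)\le\frac{CDMd\,\ln^{7/2}(3+tdD/D_0)}{\sqrt t}\qquad\text{for all }t\ge1.
\]
\end{theorem}

Sets without interior, such as products of simplices, are handled by working in their affine hull and projecting the feedback.

\subsection{Lower Bounds}

The exponent $1/2$ is optimal by the classical two-point argument. Take the objectives $\pm\sigma x/(2\sqrt t)$ on $[-1,1]$, with $N(0,\sigma^2)$ noise. The two laws of the first $t$ observations have relative entropy $1/2$, and hence total variation distance at most $1/2$. For one of the two signs, the method therefore has gap at least $\sigma/(2\sqrt t)$ with probability at least $1/4$.

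A power of $d$ is also necessary.

\begin{theorem}\label{thm:lb}
Let $d\ge2$, $L,D,\sigma>0$ and $T\ge Cd^{10}(1+\sigma^2/(LD)^2)$. For every randomized method there is an instance of Assumptions~\ref{as:mono}--\ref{as:noise}, with $\U=\R^d$, $u_0=0$, $M=\sigma$ and $V$ the gradient of a convex function, such that
\[
\frac1T\sum_{t=1}^T\E\,r(u_t)\ge\frac{\sigma d^{1/4}}{17\sqrt T}.
\]
\end{theorem}

Taking $LD=\sigma$ and $T$ of order $d^{10}$ shows that no bound $\E\,r(u_t)=\tO(Md^\alpha/\sqrt t)$ with $\alpha<1/4$ is possible.

\section{Proof of Main Results}\label{sec:proof}

Section~\ref{sec:acc} shows that $\Solve_j$ reaches accuracy $\eps_j$ whenever the estimates are accurate. Section~\ref{sec:count} adds up the residuals paid along the way, and Section~\ref{sec:all} deduces Theorems~\ref{thm:T} and~\ref{thm:any}. The last two subsections prove Theorems~\ref{thm:ns} and~\ref{thm:lb}.

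\subsection{Accuracy Analysis}\label{sec:acc}

For a convex function $h:\R^d\to\R$ and $u,z\in\Z$, define
\[
\Delta_h(u,z)=\ip{V(u)}{u-z}+h(u)-h(z).
\]
Monotonicity of $V$ gives
\begin{equation}\label{eq:mono}
\Delta_h(u,z)\ge-\Delta_h(z,u).
\end{equation}
Call $u\in\Z$ \emph{$\eps$-stationary for $h$} if $\Delta_h(u,z)\le\eps\|u-z\|$ for all $z\in\Z$. For $\eps=0$, call $u$ a \emph{solution for $h$}. A solution exists by Brouwer's theorem, applied to the continuous map
\[
u\mapsto\argmin_{x\in\Z}\big\{\ip{V(u)}x+h(x)+\tfrac12\|x-u\|^2\big\}.
\]
We will use the following immediate fact. If $u$ is $\eps$-stationary for $h+\psi$ and $\psi$ is $\beta$-Lipschitz, then $u$ is $(\eps+\beta)$-stationary for $h$. In particular, by \eqref{eq:res}, a point that is $\eps$-stationary for a $\beta$-Lipschitz function has $r_\Z\le\eps+\beta$.

\subsubsection{Inequalities for one probe}

\begin{lemma}\label{lem:probe}
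Let $w\in\Z$ and $\lambda>0$, and let $u$ be $\lambda$-stationary for $h+2\lambda\|\cdot-w\|$. Then
\begin{enumerate}[label=(\roman*),nosep]
\item $\Delta_h(u,w)\le-\lambda\|u-w\|$;
\item $\|u-w\|\le3\|z-w\|$ for every solution $z$ for $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $z\in\Z$ we have
\[
\Delta_h(u,z)+2\lambda(\|u-w\|-\|z-w\|)\le\lambda\|u-z\|.
\]
Taking $z=w$ gives (i). If $z$ is a solution for $h$, then $\Delta_h(u,z)\ge0$ by \eqref{eq:mono}. Together with $\|u-z\|\le\|u-w\|+\|z-w\|$, this gives (ii).
\end{proof}

The next lemma shows that a measurement at $u$ yields a cut through $w$, although $u$ solves its subproblem only coarsely.

\begin{lemma}\label{lem:cut}
Let $h=\tilde h+\psi$, where $\tilde h$ is convex and $\psi=\beta H_R(\cdot-c)$, and put $\mu=\beta/R$. Let $w,z\in\Z\cap\Ball(c,R)$, where $z$ is a solution for $h$. Let $u$ be $\lambda$-stationary for $h+2\lambda\|\cdot-w\|$ with $\lambda\ge2\beta$. If $\|v-V(u)\|\le\delta$ and $a\in v+\partial h(w)$, then
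\[
\ip a{z-w}+\frac\mu4\|z-w\|^2\le\frac{\delta^2}\mu .
\]
\end{lemma}

\begin{proof}
The subgradient inequality at $w$ gives
\begin{align*}
\ip a{w-z}&\ge\ip{V(u)}{w-z}+h(w)-h(z)-\delta\|w-z\|\\
&=\Delta_h(u,z)-\Delta_h(u,w)-\delta\|w-z\|.
\end{align*}
Put $Q(x)=\psi(x)-\psi(z)-\ip{\nabla\psi(z)}{x-z}$. This function is $2\beta$-Lipschitz. Since $\psi$ is quadratic on $\Ball(c,R)$, we have $Q(w)=\frac\mu2\|w-z\|^2$.

The point $z$ minimizes $\ip{V(z)}\cdot+\tilde h+\psi$ over $\Z$, and $\psi$ is differentiable. Therefore
\[
\ip{V(z)+\nabla\psi(z)}{u-z}+\tilde h(u)-\tilde h(z)\ge0,
\]
which says that $-\Delta_h(z,u)\ge Q(u)$. By \eqref{eq:mono} and Lemma~\ref{lem:probe}(i),
\[
\Delta_h(u,z)-\Delta_h(u,w)\ge Q(u)+\lambda\|u-w\|\ge Q(w).
\]
Hence $\ip a{z-w}+\frac\mu4\|z-w\|^2\le\delta\|w-z\|-\frac\mu4\|w-z\|^2\le\delta^2/\mu$.
\end{proof}

\subsubsection{Accuracy of the recursion}

Let $\mathcal A$ be the event that every call $\Est(u,\delta)$ made during $\Solve_0(0)$ returns a vector within $\delta$ of $V(u)$.

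\begin{lemma}\label{lem:solve}
In every call $\Solve_j(h)$ made during $\Solve_0(0)$, the function $h$ is convex and $3\eps_j$-Lipschitz. On the event $\mathcal A$, the output of the call is $\eps_j$-stationary for $h$.
\end{lemma}

\begin{proof}
If $h$ is $3\eps_j$-Lipschitz, then each $h_i$ has Lipschitz constant at most $3\eps_j+m\beta_j=\frac72\eps_j$. The functions passed to $\Solve_{j+1}$ therefore have constant at most $\frac72\eps_j+2\eps_{j+1}\le3\eps_{j+1}$. This proves the first claim.

We prove the second claim by downward induction on $j$. For $j=J$, the output $u$ minimizes $h$, so $\Delta_h(u,z)\le M\|u-z\|\le\eps_J\|u-z\|$.

Now let $j<J$, so that $\eps_j<M$. By induction, the point measured in each probe satisfies the hypothesis of Lemma~\ref{lem:probe} with $\lambda=\eps_{j+1}\ge2\beta_j$. Fix a solution $z_i$ for each $h_i$.

\medskip\noindent\emph{Localization.} We claim that $\|z_i-c_i\|\le R_i$ for $0\le i\le m$. For $i=0$ this holds because $\Z\subseteq\Ball(u_0,2D)$. Assume it for $i-1$, and put $R=R_{i-1}$, $\psi=h_i-h_{i-1}$ and $\mu=\beta_j/R$. By monotonicity,
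\[
0\ge\Delta_{h_{i-1}}(z_{i-1},z_i)+\Delta_{h_i}(z_i,z_{i-1})\ge\psi(z_i)-\psi(z_{i-1}).
\]
Since $\psi$ increases strictly with the distance to $c_{i-1}$, it follows that $z_i\in K_1$. Lemma~\ref{lem:cut} then applies to each of the $N$ cuts and gives $\Phi(z_i)\le\delta_j^2/\mu$.

For a lower bound on $\Phi$, note that $\|a_n\|\le M+\delta_j+\frac72\eps_j\le5M$. Lemma~\ref{lem:cg}, the choice of $N$ and \eqref{eq:par} give
\[
\Phi(c_i)\ge-10MR\,e^{-N/(3d)}\ge-\frac{MR}{72m\sqrt T}\ge-\frac{\delta_jR}6=-\frac{\delta_j^2}\mu .
\]
The function $\Phi$ is $\frac\mu2$-strongly convex and $c_i$ minimizes it over $K_1$. Thus
\[
\frac\mu4\|z_i-c_i\|^2\le\Phi(z_i)-\Phi(c_i)\le\frac{2\delta_j^2}\mu,
\]
and so $\|z_i-c_i\|\le\sqrt8\,R/6<R_i$. This proves the claim.

\medskip\noindent\emph{Final step.} Let $u$ be the point measured in Step 3, and let $u^+$ be the output. Lemma~\ref{lem:probe}(ii) gives $\|u-c_m\|\le3R_m$. By \eqref{eq:par},
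\[
\|v-V(z_m)\|\le\delta_j+4LR_m\le\Big(\frac1{12}+\frac1{25}\Big)\eps_j<\frac{\eps_j}8 .
\]
The definition of $u^+$ gives, for all $z\in\Z$,
\begin{equation}\label{eq:last}
\ip v{u^+-z}+h_m(u^+)-h_m(z)\le\frac{\eps_j}4\big(\|z-c_m\|-\|u^+-c_m\|\big).
\end{equation}
Take $z=z_m$. Since $z_m$ is a solution for $h_m$, the left side is at least $-\frac{\eps_j}8\|u^+-z_m\|$. The triangle inequality then yields $\|u^+-c_m\|\le3\|z_m-c_m\|\le3R_m$. Consequently,
\[
\|v-V(u^+)\|\le\delta_j+6LR_m<\eps_j/4 .
\]
For arbitrary $z\in\Z$, the right side of \eqref{eq:last} is at most $\frac{\eps_j}4\|u^+-z\|$. Hence $u^+$ is $\frac{\eps_j}2$-stationary for $h_m$. Since $h_m-h$ is $\frac{\eps_j}2$-Lipschitz, $u^+$ is $\eps_j$-stationary for $h$.
\end{proof}

\subsection{From Accuracy to Played Residuals}\label{sec:count}

\begin{lemma}\label{lem:count}
The call $\Solve_0(0)$ uses fewer than $T$ rounds, and $\Pr(\mathcal A)\ge1-1/T$. There are deterministic numbers $\rho_1,\dots,\rho_T$ with
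\[
\rho_T=\eps_0,\qquad\frac1T\sum_{s=1}^T\rho_s^p\le(5\eps_0)^p,
\]
such that on $\mathcal A$ the $s$th point played by Algorithm~\ref{alg:T} has $r_\Z\le\rho_s$ for every $s$.
\end{lemma}

\begin{proof}
The order and lengths of all subroutine calls are independent of the observations. For $j<J$, each call of $\Solve_j$ makes $B$ probes. So there are $B^{j+1}$ estimates of accuracy $\delta_j$. Since $\eps_j<M$, each of them uses
\[
k\Big\lceil\frac{144^2m^2M^2}{\eps_j^2}\Big\rceil\le\frac{145^2km^2M^2}{\eps_j^2}=T\Lambda^{-2(j+1)}
\]
rounds. We have $B/\Lambda^2\le B/\Lambda^{2-p}=1/2$, so the total number of rounds is less than $T$. Lemma~\ref{lem:mom} and a union bound give $\Pr(\mathcal A^c)\le T2^{-k}\le1/T$.

On $\mathcal A$, Lemma~\ref{lem:solve} shows that an estimate of accuracy $\delta_j$ is taken at a point that is $\eps_{j+1}$-stationary for a $3\eps_{j+1}$-Lipschitz function. This point has $r_\Z\le4\eps_{j+1}=4\eps_0\Lambda^{j+1}$, and we take this number as $\rho_s$ in those rounds. The remaining rounds play the output of $\Solve_0(0)$, and there we take $\rho_s=\eps_0$. Then
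\[
\frac1T\sum_{s=1}^T\rho_s^p\le\eps_0^p+(4\eps_0)^p\sum_{j\ge0}\Big(\frac B{\Lambda^{2-p}}\Big)^{j+1}=(1+4^p)\eps_0^p\le(5\eps_0)^p.\qedhere
\]
\end{proof}

The next lemma turns a bound on an average into a bound in every round.

\begin{lemma}\label{lem:start}
Let $\phi\ge0$ be a measurable function on the set of played points. Suppose that for each horizon $T$ there are deterministic numbers $b_1,\dots,b_T$ such that the $s$th point of the run has $\E\phi\le b_s$, conditionally on everything that precedes the run. Suppose also that $\max\{b_T,\frac1T\sum_sb_s\}\le b(T)$. Then Algorithm~\ref{alg:any} satisfies
\[
\E\,\phi(u_t)\le b(T)+b(T/2)\qquad\text{for }T=2,4,8,\dots\text{ and }2T\le t<4T.
\]
\end{lemma}

\begin{proof}
For each $s$, at most one value of $\kappa$ makes round $t$ the $s$th round of the current run. That value has probability $1/T$, and $\kappa$ is drawn before the run begins. These cases contribute at most $\frac1T\sum_sb_s$. In all other cases $u_t$ is the last point of the previous run, which contributes at most $b(T/2)$.
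\end{proof}

\subsection{Proofs of Theorems~\ref{thm:T} and~\ref{thm:any}}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
We have $m,k\le C\ell_T$ and $2B\le Cd\,\ell_T^2$. Hence $20\eps_0\le\mathcal E_p(T)$ for a suitable constant in the definition of $\mathcal E_p$. The theorem follows from Lemma~\ref{lem:count} and $r\le4r_\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
For $t\le3$ the claims follow from $r\le M$. Lemma~\ref{lem:count} holds conditionally on any history preceding a run, because Assumption~\ref{as:noise} does. Off $\mathcal A$ we have $r_\Z\le M$, and $M^p/T\le\eps_0^p$ by \eqref{eq:par}. Thus the $s$th point of a run satisfies
\begin{equation}\label{eq:bs}
\E\,r_\Z^p\le b_s:=\rho_s^p+\eps_0^p,\qquad\max\Big\{b_T,\frac1T\sum_sb_s\Big\}\le(6\eps_0)^p.
\end{equation}

(i) Apply Lemma~\ref{lem:start} with $\phi=r_\Z^p$. Both horizons lie in $[t/8,t]$, so $(\E\,r(u_t)^p)^{1/p}\le\mathcal E_p(t)$ after enlarging the constant. The gap bound follows from \eqref{eq:gap} and $\operatorname{diam}\Z\le4D$.

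(ii) Consider the run with horizon $T$, and put $\gamma=2-p$. Suppose first that $2B\le T$. Since $r_\Z^2\le M^\gamma r_\Z^p$, by \eqref{eq:bs} the hypothesis of Lemma~\ref{lem:start} holds for $\phi=r_\Z^2$ with the bound
\[
M^\gamma(6\eps_0)^p\le CM^2\ell_T^3\,(2B)^{2/\gamma}\,T^{-1+\gamma/2}=\frac{CM^2\ell_T^3}T\exp\Big(\tfrac52\sqrt{\ln T\cdot\ln(2B)}\Big).
\]
If $2B>T$, the last expression is at least $M^2$, so it is still a valid choice of $b(T)$. Apply Lemma~\ref{lem:start} and take square roots.
\end{proof}

\subsection{Nonsmooth Problems}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
For $u=(x,y)$ and $z=(x',y')$ in $\U$, put $\Gamma(u,z)=F(x,y')-F(x',y)$. Convex--concavity gives $\Gamma(u,z)\le\ip{V(u)}{u-z}$, and adding the same inequality with $u,z$ exchanged shows that $V$ is monotone. Also, $F$ is $M$-Lipschitz in each block, so $\Gamma$ is $2M$-Lipschitz in each of its two arguments.

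We use randomized smoothing, as in \cite{FKM}. For the run with horizon $T$, set
\[
\alpha=\frac1{2T},\qquad\U'=(1-\alpha)\U+\alpha u_0,\qquad V'(u)=\E\,V(u+\xi),
\]
where $\xi$ is uniform on $\Ball(0,\alpha D_0)$. For $u\in\U'$ we have $u+\xi\in\U$. The operator $V'$ is monotone and bounded by $M$.

Let $\omega_d$ be the volume of the unit ball in $\R^d$. Two unit balls whose centers are at distance $s$ have a symmetric difference of volume at most $2s\omega_{d-1}\le sd\,\omega_d$. Hence $V'$ is $Md/(\alpha D_0)$-Lipschitz.

Playing $u+\xi$ with a fresh $\xi$ gives an unbiased estimate of $V'(u)$ with variance at most $2M^2$. We can therefore run Algorithm~\ref{alg:T} for $V'$ on $\Z=\U'$, with $p=1$ and $2M$ in place of $M$. Let $r'$ denote the residual of this problem.

Fix $u\in\U'$, $z\in\U$ and $\|\xi'\|\le\alpha D_0$, and put $z'=(1-\alpha)z+\alpha u_0\in\U'$. Since $D_0\le D/2$,
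\begin{align*}
\Gamma(u+\xi',z)&\le\E\,\Gamma(u+\xi,z'+\xi)+2M(3\alpha D_0+\alpha D)\\
&\le\ip{V'(u)}{u-z'}+5\alpha MD\le Dr'(u)+5\alpha MD.
\end{align*}
Maximizing over $z$ shows that the played point has gap at most $Dr'(u)+5\alpha MD$. Now use \eqref{eq:bs} and apply Lemma~\ref{lem:start} with $\phi=\mathcal G$. The first three rounds are covered by $\mathcal G\le MD$.
\end{proof}

\subsection{The Dimension Lower Bound}

The instance is a smoothed, randomly shifted version of the coordinate-maximum function of Nemirovski and Yudin \cite{NY}. The oracle erases its answer at random, in the spirit of \cite{Arj}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $n=\lceil d^{3/2}\rceil\ge3$ and $\tau=1/(20nd^2)$. Let $\theta_1,\dots,\theta_d$ be independent exponential variables of mean one. With $\Sigma$ the probability simplex in $\R^d$, define
\[
f(x)=\max_{\pi\in\Sigma}\Big\{\ip\pi{x-\theta}-\frac\tau2\|\pi\|^2\Big\}-\frac1d\ip{\mathbf 1}x .
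\]
The maximizer $\pi(x)$ is the projection of $(x-\theta)/\tau$ onto $\Sigma$. Thus $f$ is convex, its gradient $\nabla f=\pi-\mathbf 1/d$ is $1/\tau$-Lipschitz, and
\[
\nabla f(\theta)=0,\qquad\|\nabla f\|^2=\|\pi\|^2-1/d\le1.
\]
Call $s_i=x_i-\theta_i$ the score of coordinate $i$. Then $\pi_i(x)=0$ whenever $s_i\le\max_ls_l-\tau$.

\medskip\noindent\emph{Exact gradients.} We first show that for any deterministic method making $n$ exact gradient queries $x^1,\dots,x^n$,
\begin{equation}\label{eq:exact}
\Pr\Big(\sum_{l\le n}\|\nabla f(x^l)\|\ge d/3\Big)\ge9/10 .
\end{equation}
Maintain a set $S$ of coordinates whose $\theta_i$ have been disclosed, starting with $S=\emptyset$. At a query, let $s_S=\max_{i\in S}s_i$, with $s_\emptyset=-\infty$. There are three outcomes.
\begin{enumerate}[label=(\Alph*),nosep]
\item Every undisclosed score is less than $s_S-\tau$. Then $\pi$ is supported on $S$ and is determined by the disclosed values.
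\item Some undisclosed score $s_i$ exceeds all other scores by more than $\tau$. Then $\pi$ is the $i$th unit vector. We disclose $i$ and $\theta_i$, and add $i$ to $S$.
\item Neither holds. Then the largest undisclosed score is within $\tau$ of $s_S$ or of another undisclosed score.
\end{enumerate}
As long as only (A) and (B) occur, the outcomes and disclosed values determine the next query. Conditioning on them imposes only a separate lower bound on each undisclosed $\theta_i$. These variables therefore remain independent shifted exponentials, with densities at most one. So (C) has conditional probability at most $2\tau(d+\binom d2)\le2d^2\tau$ at each query. It ever occurs with probability at most $1/10$.

Suppose (C) never occurs. In case (B) the gradient has norm $\sqrt{1-1/d}\ge1/\sqrt2$. If (B) occurs at least $d/2$ times, the sum in \eqref{eq:exact} is at least $d/(2\sqrt2)$. Otherwise $|S|\le d/2$ throughout, so every $\pi$ has $\|\pi\|^2\ge2/d$. The sum is then at least $n/\sqrt d\ge d$. This proves \eqref{eq:exact}.

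\medskip\noindent\emph{Noisy gradients.} Put
\[
q=\frac{4n}T,\qquad g=\sigma\sqrt q,\qquad\nu=\frac D{5\sqrt d},\qquad V(u)=g\nabla f(u/\nu).
\]
The condition on $T$ ensures $q\le1$ and $g/(\nu\tau)\le L$. The oracle returns $\chi_tV(u_t)/q$, where the $\chi_t$ are independent Bernoulli variables of mean $q$. It is unbiased and has variance at most $g^2/q=\sigma^2$.

On the event $\Theta=\{\|\theta\|\le5\sqrt d\}$, the zero $\nu\theta$ of $V$ lies in $\Ball(0,D)$, so the instance is admissible. Markov's inequality gives $\Pr(\Theta^c)\le2/25$. Chebyshev's inequality gives $\Pr(\sum_{t\le T}\chi_t<n)\le4/(9n)\le4/27$.

Condition on the $\chi_t$ and on the random seed of the method. The rounds with $\chi_t=1$ then form a deterministic method with exact gradients, to which \eqref{eq:exact} applies. Hence, with probability at least $1/2$, the event $\Theta$ holds and $\sum_{t\le T}\chi_t\|V(u_t)\|\ge gd/3$. Since $\chi_t$ is independent of $(\theta,u_t)$,
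\[
\E\Big[\mathbf 1_\Theta\sum_{t\le T}\|V(u_t)\|\Big]=\frac1q\,\E\Big[\mathbf 1_\Theta\sum_{t\le T}\chi_t\|V(u_t)\|\Big]\ge\frac{gd}{6q}=\frac{\sigma d\sqrt T}{12\sqrt n}>\frac{\sigma d^{1/4}\sqrt T}{17}.
\]
Some admissible value of $\theta$ therefore satisfies the claimed bound.
\end{proof}

\section{Conclusion}\label{sec:end}

Under the bounded-variance oracle, the points actually played can converge at the rate $t^{-1/2}$, up to logarithms and a factor $d$. This holds for monotone Lipschitz variational inequalities and for nonsmooth convex--concave problems.

Three questions remain open. First, we place the exponent of $d$ in the residual bound between $1/4$ and $1$ but do not determine it. Second, we do not know whether the factor $t^{o(1)}$ in the root-mean-square bound can be made polylogarithmic. Third, it would be useful to know whether the rate can be attained by an uncoupled method, in which each player sees only its own gradient.

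\appendix
\section{Related Work}

\paragraph{Last-iterate rates.} Before \cite{ZLS,Ito}, Abe et al.\ \cite{Abe} obtained $\tO(T^{-1/7})$ on compact domains. Sohrabi et al.\ \cite{Soh} obtained an anytime $t^{-1/4}$ rate without constraints. These methods and that of \cite{KA} are simple and dimension-free. Our bound is smaller than $t^{-1/4}$ once $t$ exceeds $d^4$ by logarithmic factors.

\paragraph{Matrix games.} With bandit feedback and observed opponent actions, last-iterate rates of order $t^{-1/2}$, with dimension-dependent factors, are known for matrix games \cite{Hait,Zha}. Payoffs there are bilinear, whereas we assume only monotonicity. Randomizing between exploration and replay to obtain last-iterate bounds in $L^p$ appears in Fiegel et al.\ \cite{Fie}. Lemma~\ref{lem:start} is a device of the same kind.

\paragraph{Cutting planes.} Cutting-plane methods with exact oracles are classical for monotone problems \cite{NOR}, and \cite{AFSZ} combines the ellipsoid method with extragradient steps. These works bound the error of an output and not that of the queries. For convex minimization with noisy function values, Agarwal et al.\ \cite{Aga} use cutting planes to obtain regret $\tO(\mathrm{poly}(d)\sqrt T)$. Their analysis compares objective values, which a general monotone operator does not have.

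\section{Useful Lemmas}

The first lemma is the standard guarantee of the center-of-gravity method. It uses Gr\"unbaum's theorem \cite{Gru}: a closed half-space whose boundary passes through the centroid of a convex body contains at least a fraction $1/e$ of its volume.

\begin{lemma}\label{lem:cg}
Let $K_1\subset\R^d$ be nonempty, compact and convex, with diameter at most $2R$. For $n\le N$, let $w_n$ be the centroid of $K_n$, let $\|a_n\|\le A$, and let $K_{n+1}=\{x\in K_n:\ip{a_n}{x-w_n}\le0\}$. Then every $x\in K_1$ satisfies
\[
\max_{n\le N}\ip{a_n}{x-w_n}\ge-2AR\,e^{-N/(3d)}.
\]
\end{lemma}

\begin{proof}
Centroids lie in relative interiors, so all $K_n$ have the same affine hull. If some $a_n$ is orthogonal to $K_1-K_1$, the maximum is nonnegative. Otherwise, Gr\"unbaum's theorem gives
\[
\operatorname{vol}K_{N+1}\le(1-1/e)^N\operatorname{vol}K_1<e^{-N/3}\operatorname{vol}K_1 .
\]
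Put $\alpha=e^{-N/(3d)}$. The set $x+\alpha(K_1-x)\subseteq K_1$ has volume at least $e^{-N/3}\operatorname{vol}K_1$, so it contains a point $x'\notin K_{N+1}$. Then $\ip{a_n}{x'-w_n}>0$ for some $n$, and $\|x-x'\|\le2\alpha R$.
\end{proof}

The second lemma is the median-of-means bound of \cite{NY,HS}, for martingale noise.

\begin{lemma}\label{lem:mom}
Conditionally on the past, $\Est(u,\delta)$ returns a vector within $\delta$ of $V(u)$ with probability at least $1-2^{-k}$.
\end{lemma}

\begin{proof}
Conditionally on earlier batches, each batch mean has mean squared error at most $\delta^2/144$. It is therefore farther than $\delta/3$ from $V(u)$ with conditional probability at most $1/16$. A union bound over sets of batches shows that at least $k/2$ means are this far with probability at most $2^k16^{-k/2}=2^{-k}$.

Otherwise, more than $k/2$ means are within $\delta/3$ of $V(u)$. The ball of each such mean has radius at most $2\delta/3$. So the selected ball also has radius at most $2\delta/3$, and it contains one of these means. Its center is thus within $\delta$ of $V(u)$.
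\end{proof}

\begin{lemma}\label{lem:trunc}
Under Assumptions~\ref{as:mono} and~\ref{as:scale}, $r(u)\le4r_\Z(u)$ for every $u\in\Z$.
\end{lemma}

\begin{proof}
If $\|u-u_0\|<2D$, the two normal cones agree. Otherwise, put $\nu=(u-u_0)/(2D)$. Since $\U$ meets the interior of $\Ball(u_0,2D)$, the sum rule for normal cones gives $n\in\mathcal N_\U(u)$ and $\beta\ge0$ such that $e=V(u)+n+\beta\nu$ has norm $r_\Z(u)$.

Let $u^\star\in\Ball(u_0,D)$ solve \eqref{VI}. Then
\[
\ip{V(u)+n}{u-u^\star}\ge0,\qquad\ip\nu{u-u^\star}\ge D,\qquad\|u-u^\star\|\le3D.
\]
Taking the inner product of $e$ with $u-u^\star$ gives $\beta\le3\|e\|$. Hence $r(u)\le\|e\|+\beta\le4r_\Z(u)$.
\end{proof}

\end{document}
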